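\documentclass[a4paper,10pt]{article}
\usepackage[english]{babel}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}

\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\tr}{tr}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\1}{\mathbf 1}
\newcommand{\T}{\top}
\newcommand{\eps}{\varepsilon}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\rownorm}{|\!|\!|}
\newcommand{\tolong}{\xrightarrow[n\to\infty]{}}

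\begin{document}

\title{A short proof of state evolution for Approximate Message Passing\\
with a sparse variance profile,\\
with application to Lotka-Volterra equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hachem proved that an Approximate Message Passing (AMP) algorithm with a
Lipschitz activation function obeys state evolution when its matrix has
independent entries and a possibly sparse variance profile. His proof passes
through polynomial activations and an enumeration of labelled trees. We give a
short proof that uses neither. The AMP iterates are compared with the cavity
iterates of Chen and Tang, and the comparison is reduced to two elementary second
moment inequalities. Six moments suffice, and no non-degeneracy condition is
needed.\\
We then give a short derivation of Hachem's description of the equilibrium of a
large sparse Lotka-Volterra system. It rests on two contraction estimates and a
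convexity argument.
\end{abstract}

\section{Introduction}

In the Lotka-Volterra (LV) model of an ecosystem, the abundances of $n$ species
solve the differential equation
\begin{equation}\label{lv}
\dot u(t)=u(t)\odot\bigl(r+(\Sigma-I_n)u(t)\bigr),\qquad u(0)\in(0,\infty)^n .
\end{equation}
Here $r$ collects the growth rates, $\Sigma$ collects the interactions, and
$\odot$ is the entrywise product. For a symmetric $\Sigma$ with spectral norm
less than one, all the trajectories converge to one equilibrium $u_\star$. When
$\Sigma$ is large and random, one would like to know how the coordinates of
$u_\star$ are distributed.

This distribution was computed by methods from physics in \cite{Bun17,Gal18}.
Akjouj, Hachem, Ma\"ida and Najim \cite{AHMN23} obtained it rigorously for the
Gaussian Orthogonal Ensemble, by approximating $u_\star$ with an Approximate
Message Passing (AMP) algorithm. This is an iteration of the form
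\[
x^{t+1}=W h^t(x^t)-b^t\odot h^{t-1}(x^{t-1}),
\]
in which $W$ is a random symmetric matrix and $h^t$ acts coordinatewise. The last
term, named after Onsager, is chosen to make the coordinates of $x^t$
asymptotically Gaussian. The recursion for their covariances is called state
evolution. Hachem \cite{Hac24} established state evolution for matrices with
independent non-Gaussian entries and an unstructured variance profile, where each
row has of order $K_n$ non-zero entries and $K_n\to\infty$ arbitrarily slowly. He
deduced the distribution of $u_\star$ for such sparse interactions. The purpose of
the present paper is to give a simpler proof of his AMP theorem
\cite[Th.~2]{Hac24}, and also of its ecological application \cite[Th.~5]{Hac24}.

We first recall how results of this kind have been proven. The conditioning method
of \cite{Bol14,BM11,JM13} applies to Gaussian matrices. Bao, Han and Xu
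\cite{BHX23} treat dense Gaussian variance profiles by a leave-one-out method.
Non-Gaussian entries are handled in two ways. One is a comparison with the
Gaussian case, which then needs its own proof; see \cite{CL21,Han24,DK26}, all in
the dense regime. The other is an expansion of polynomial iterations over trees or
diagrams \cite{BLM15,WZF22,JP24}, followed if necessary by a polynomial
approximation of the activation. To our knowledge, the sparse case has only been
reached in this second way, in \cite{Hac24} and in its non-symmetric extension
\cite{GHN25}.

The work closest to our proof is that of Chen and Tang \cite{CT21}. They
introduced the cavity iteration \eqref{cavity} below, proved a law of large
numbers for it, and showed that it stays close to AMP. We take the iteration and
this general plan from them. Their matrix has i.i.d.\ Gaussian entries, and their
activations are bounded with bounded derivatives of all orders. The delicate part
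of their paper is the comparison with AMP, which relies on Taylor expansions and
on moment bounds for partial derivatives of the iterates. Hachem \cite{Hac26}
recently used the cavity iteration with a sparse variance profile, and connected
it to AMP through polynomials and trees.

Our contribution is a short argument for this comparison. We insert the cavity
iterates into the AMP equation and estimate the error made in a single step. The
dangerous part of this error is a sum $\sum_jW_{ij}F_j$ in which $F_j$ does not
depend on $W_{ij}$. Its second moment is controlled by the sum of the squared
effects on $F_j$ of deleting the other entries of row $i$, one at a time
(Lemma~\ref{lm-div}). An induction that uses only the Lipschitz property shows
that this sum is $O(1/K_n)$ (Lemma~\ref{lm-del}). The iterates are never
differentiated, and the only limit theorem we use is Lindeberg's.

The AMP theorem is stated in Section~\ref{sec-amp} and proven in
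Section~\ref{prf-amp}. The LV theorem is stated in Section~\ref{sec-lv} and proven
in Section~\ref{prf-lv}. We do not revisit the partial result on non-Lipschitz
activations \cite[Th.~4]{Hac24}, nor the non-symmetric variant sketched in that
paper. Numbered statements of \cite{Hac24} refer to its version of June 2024.

\section{AMP with a sparse variance profile: setting and result}
\label{sec-amp}

The dependence on $n$ is usually left implicit. We write $[n]=\{1,\dots,n\}$. The
Euclidean and spectral norms are denoted $\|\cdot\|$, and
$\|u\|_n=\|u\|/\sqrt n$. Products and functions of vectors are taken
coordinatewise.

Let $X=[X_{ij}]$ and $S=[s_{ij}]$ be symmetric $n\times n$ matrices with zero
diagonals, where $S$ is deterministic with non-negative entries. The matrix $W$ is
defined by $W_{ij}=\sqrt{s_{ij}}\,X_{ij}$.

\begin{assumption}\label{ass-X}
The variables $(X_{ij})_{i<j}$ are independent and centered, have variance one,
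and satisfy $\sup_n\max_{i<j}\EE X_{ij}^6<\infty$.
\end{assumption}

\begin{assumption}\label{ass-S}
There are a constant $C_0$ and numbers $K=K_n\le n$ with $K_n\to\infty$ such that
$s_{ij}\le C_0/K$ and $\sum_{l}s_{il}\le C_0$ for all $i,j\in[n]$.
\end{assumption}

The algorithm is specified by a deterministic vector $x^0\in\RR^n$ and by
deterministic activation functions $h_i^t:\RR\to\RR$, for $i\in[n]$ and $t\ge0$.
We write $h^t(x)=[h_i^t(x_i)]_{i=1}^n$.

\begin{assumption}\label{ass-h}
We have $\sup_n\|x^0\|_\infty<\infty$. For each $t$, there is a constant $L_t$
such that for all $n$ and $i$, the function $h_i^t$ is $L_t$-Lipschitz and
$|h_i^t(0)|\le L_t$.
\end{assumption}

We denote by $\partial h_i^t$ any measurable version of the derivative of $h_i^t$
that is bounded by $L_t$.

Put $Z_i^0=x_i^0$. For each $i$, let $(Z_i^t)_{t\ge1}$ be the centered Gaussian
sequence whose covariances are given recursively by the state evolution equations
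\begin{equation}\label{se}
\EE Z_i^{k+1}Z_i^{l+1}=\sum_{j}s_{ij}\,\EE\, h_j^k(Z_j^k)\,h_j^l(Z_j^l),
\qquad k,l\ge0 .
\end{equation}
Let $R_i^t$ be the covariance matrix of $\vec Z_i^t=(Z_i^1,\dots,Z_i^t)$. By
induction on $t$, it is bounded uniformly in $n$ and $i$. The AMP iterates are
$x^1=Wh^0(x^0)$ and, for $t\ge1$,
\begin{equation}\label{amp}
x^{t+1}=Wh^t(x^t)-b^t\,h^{t-1}(x^{t-1}),\qquad
b^t_i=\sum_j s_{ij}\,\EE\,\partial h_j^t(Z_j^t).
\end{equation}
We write $\vec x_i^{\,t}=(x_i^1,\dots,x_i^t)$. For $B>0$, let $\PL_B(\RR^d)$ be
the set of functions $\varphi:\RR^d\to\RR$ with
\[
|\varphi(0)|\le B\quad\text{and}\quad
|\varphi(u)-\varphi(v)|\le B\|u-v\|(1+\|u\|+\|v\|)\quad\text{for all }u,v .
\]

\begin{theorem}\label{th-amp}
Suppose that Assumptions \ref{ass-X}--\ref{ass-h} hold. Fix an integer $T\ge1$ and
constants $B,C_W>0$, and let $\cE$ be the event $[\|W\|\le C_W]$. For each $n$,
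let $\varphi_1,\dots,\varphi_n\in\PL_B(\RR^T)$. Then
\[
\EE\Bigl[\1_\cE\,\Bigl|\frac1n\sum_{i\in[n]}
\bigl(\varphi_i(\vec x_i^{\,T})-\EE\varphi_i(\vec Z_i^T)\bigr)\Bigr|\Bigr]
\tolong0 .
\]
\end{theorem}

\begin{remark}
This contains \cite[Th.~2]{Hac24}. In the notation of that paper, take
$h_i^t=h(\cdot,\eta_i,t)$ and $\varphi_i=\beta_i\varphi(\eta_i,\cdot)$, and apply
Markov's inequality. Our assumptions hold because the $\beta_i$ and $\eta_i$ are
bounded, $h(0,\cdot,t)$ is continuous on the compact set containing the $\eta_i$,
and each row of $S$ has at most $C_{\rm card}K$ non-zero entries, all at most
$C_S/K$.

The non-degeneracy Assumption~7 of \cite{Hac24} is not needed here. When it holds,
the version of the derivative is immaterial, bounded or not. Indeed, each row of
$S$ then has at least $c_SK/C_S\ge\alpha_SK$ non-zero entries. That assumption
provides among them an index $j$ with $h_j^0(x_j^0)\ne0$ and, for each $t\ge1$, an
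index $j$ with $h_j^t\not\equiv0$. By \eqref{se} and induction, every $Z_i^t$ with
$t\ge1$ has a density.
\end{remark}

\section{Application to LV equilibria}
\label{sec-lv}

We return to \eqref{lv}. The maximum row sum norm is denoted
$\rownorm\cdot\rownorm$.

\begin{hypothesis}\label{hyp-model}
We have $\Sigma_{ij}=\sqrt{v_{ij}}\,X_{ij}$, where $X$ and $V=[v_{ij}]$ satisfy
the conditions placed on $X$ and $S$ in Section~\ref{sec-amp}.
\end{hypothesis}

\begin{hypothesis}\label{hyp-norm}
We have $\limsup_n\|\Sigma\|<1$ almost surely, and
$\limsup_n\rownorm V\rownorm<1/4$.
\end{hypothesis}

\begin{hypothesis}\label{hyp-r}
The vector $r$ is deterministic, with entries in a fixed interval
$[r_{\min},r_{\max}]\subset(0,\infty)$.
\end{hypothesis}

These are implied by Hypotheses 1--4 of \cite{Hac24}. Like that paper, we use the
following classical facts; see \cite{LJM09} and
\cite[Th.~3.2.1 and Lemma~3.2.2]{Tak96}. If $\Sigma$ is symmetric and
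$\|\Sigma\|<1$, then \eqref{lv} has a unique bounded solution on $\RR_+$ for each
initial condition. It also has a globally stable equilibrium $u_\star$, which is
the unique solution of the complementarity problem
\[
u\in\RR_+^n,\qquad (I_n-\Sigma)u-r\in\RR_+^n,\qquad
u^\T\bigl((I_n-\Sigma)u-r\bigr)=0 .
\]
Read coordinate by coordinate, this problem says that
\begin{equation}\label{fixed}
u_\star=(\Sigma u_\star+r)_+ .
\end{equation}
The map $u\mapsto(\Sigma u+r)_+$ is a contraction with constant $\|\Sigma\|$.
Hence $u_\star$ is the limit of its iterates, and is a measurable function of
$\Sigma$. We set $u_\star=0$ when $\|\Sigma\|\ge1$.

For $u\in\RR^n$, write $\mu^u=n^{-1}\sum_i\delta_{u_i}$. Let $d_2$ be the
Wasserstein distance on the space $\cP_2(\RR)$ of probability measures with a
finite second moment, and let $\xi\sim\cN(0,1)$.

\begin{theorem}\label{th-lv}
Suppose that Hypotheses \ref{hyp-model}--\ref{hyp-r} hold. For all large $n$, the
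system
\begin{equation}\label{sys}
\begin{aligned}
p_i&=\sum_jv_{ij}(1+\zeta_j)^2\,\EE\bigl(\sqrt{p_j}\,\xi+r_j\bigr)_+^2,\\
\zeta_i&=(1+\zeta_i)\sum_jv_{ij}(1+\zeta_j)\,
\PP\bigl[\sqrt{p_j}\,\xi+r_j\ge0\bigr],\qquad i\in[n],
\end{aligned}
\end{equation}
has exactly one solution $(p,\zeta)\in\RR_+^n\times[0,1]^n$, and $\|p\|_\infty$ is
bounded uniformly in $n$. Let $\bmu^{(n)}$ be the average over $i\in[n]$ of the
laws of $(1+\zeta_i)(\sqrt{p_i}\,\xi+r_i)_+$. Then
$d_2(\mu^{u_\star},\bmu^{(n)})\to0$ in probability.
\end{theorem}

\section{Proof of Theorem~\ref{th-amp}}
\label{prf-amp}

We define the cavity iterates $y^t$, show that they obey state evolution, and show
that they solve \eqref{amp} up to a small error. On $\cE$, the recursion
\eqref{amp} is stable under such errors.

All times are at most $T$, and $L=\max_{t\le T}L_t$. The letter $C$ denotes a
constant that may depend on $T$, $B$, $C_W$ and the bounds in the assumptions, but
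not on $n$ or on the indices. A constant $C_\eps$ may also depend on $\eps$. Terms
$o(1)$ vanish as $n\to\infty$, uniformly in the indices. Sums along row $i$ omit
the diagonal index $i$.

\subsection{The cavity iterates}

An \emph{edge} is a two-element subset of $[n]$. Let $M$ be a symmetric matrix
with zero diagonal and $E$ a set of edges. We denote by $M^{-E}$ the matrix
obtained by setting $M_{kl}=M_{lk}=0$ for $\{k,l\}\in E$. We write $M^{-ij}$ when
only the edge $\{i,j\}$ is deleted, and $M^{-i}$ when all the edges containing $i$
are deleted. These operations commute. Following \cite{CT21}, define
\begin{equation}\label{cavity}
y_i^0(M)=x_i^0,\qquad m_i^t(M)=h_i^t\bigl(y_i^t(M)\bigr),\qquad
y_i^{t+1}(M)=\sum_jM_{ij}\,m_j^t(M^{-i}).
\end{equation}
We abbreviate
\[
y_j^t=y_j^t(W),\qquad m_j^t=m_j^t(W),\qquad
y_{j\to i}^t=y_j^t(W^{-i}),\qquad m_{j\to i}^t=m_j^t(W^{-i}),
\]
and $\vec y_j^{\,t}=(y_j^1,\dots,y_j^t)$.

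Let $\cM$ be the family of the random matrices $W^{-E}$ with $E$ deterministic.
Row $i$ of $W$ is independent of $W^{-i}$. Therefore, if $M\in\cM$ and
$A_1,\dots,A_n$ are functions of $W^{-i}$, conditioning on $W^{-i}$ and expanding
gives
\begin{equation}\label{ortho}
\EE\Bigl(\sum_jM_{ij}A_j\Bigr)^2\le\sum_js_{ij}\,\EE A_j^2,\qquad
\EE\Bigl(\sum_jM_{ij}A_j\Bigr)^4\le C\max_j\EE A_j^4 .
\end{equation}
By the second inequality and induction on $t$,
\begin{equation}\label{mom}
\EE\, y_i^t(M)^4+\EE\, m_i^t(M)^4\le C\qquad\text{for all }M\in\cM,\ i\in[n].
\end{equation}

The next lemma shows that row $i$ has little influence on the coordinates
$j\ne i$. The bound \eqref{del-row} is the analogue of an estimate in
\cite[\S3.1]{CT21}. The bound \eqref{del-sum} is the one that makes the comparison
with AMP short.

\begin{lemma}\label{lm-del}
For all $M\in\cM$ and $j\neq i$,
\begin{align}
\EE\bigl(y_j^t(M)-y_j^t(M^{-i})\bigr)^2&\le C/K,\label{del-row}\\
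\sum_k\EE\bigl(y_j^t(M)-y_j^t(M^{-ik})\bigr)^2&\le C/K.\label{del-sum}
\end{align}
\end{lemma}

\begin{proof}
Fix $i$, and let $\Pi$ be any partition of the set of the edges containing $i$.
Put
\[
\Delta_j^t(M)=\sum_{E\in\Pi}\EE\bigl(y_j^t(M)-y_j^t(M^{-E})\bigr)^2 .
\]
We show by induction on $t$ that $\Delta_j^t(M)\le C(\1_{j=i}+1/K)$ for all
$M\in\cM$ and $j\in[n]$. The partition with one block then gives \eqref{del-row},
and the partition into singletons gives \eqref{del-sum}.

We have $\Delta_j^0(M)=0$. For the induction step, let $N=M^{-j}\in\cM$. By
\eqref{cavity},
\[
y_j^{t+1}(M)-y_j^{t+1}(M^{-E})=\sum_lM_{jl}A_l,\qquad
A_l=\begin{cases}m_l^t(N)&\text{if }\{j,l\}\in E,\\
m_l^t(N)-m_l^t(N^{-E})&\text{otherwise.}\end{cases}
\]
The $A_l$ are functions of $W^{-j}$. Apply \eqref{ortho}, \eqref{mom} and the
Lipschitz bound, and sum over $E\in\Pi$. Each edge containing $i$ lies in exactly
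one block, so
\[
\Delta_j^{t+1}(M)\le C\sum_{l:\,i\in\{j,l\}}s_{jl}
+L^2\sum_ls_{jl}\,\Delta_l^t(N).
\]
The first sum is at most $C_0$ if $j=i$, and equals $s_{ji}\le C_0/K$ otherwise.
By the induction hypothesis, the second sum is at most $C(s_{ji}+C_0/K)\le C/K$.
\end{proof}

\subsection{State evolution for the cavity iterates}

We use Lindeberg's inequality in the following standard form. Let
$U_1,\dots,U_n$ be independent centered vectors in $\RR^d$, let $G\sim\cN(0,R)$,
and let $\psi\in C^3(\RR^d)$ have all its partial derivatives of order at most
three bounded by one. Then
\begin{equation}\label{lind}
\Bigl|\EE\psi\Bigl(\sum_jU_j\Bigr)-\EE\psi(G)\Bigr|
\le C_d\Bigl(\sum_j\EE\|U_j\|^3+\|H-R\|\Bigr),\qquad H=\sum_j\EE U_jU_j^\T .
\end{equation}
The first term is the cost, by Taylor's formula, of replacing the $U_j$ one at a
time with Gaussian vectors of the same covariances. This turns the sum into a
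vector $G'\sim\cN(0,H)$, which we take independent of $G$. The second term appears
because $\theta\mapsto\EE\psi(\sqrt\theta\,G'+\sqrt{1-\theta}\,G)$ has derivative
$\frac12\EE\tr((H-R)\nabla^2\psi)$. The covariance matrices may be singular.

\begin{proposition}\label{lln}
Fix $t\ge0$ and $B>0$. Uniformly over the functions $\varphi_j\in\PL_B(\RR^t)$ and
the deterministic weights $a_j\in[0,B/K]$ with $\sum_ja_j\le B$,
\[
\EE\Bigl|\sum_ja_j\bigl(\varphi_j(\vec y_j^{\,t})-\EE\varphi_j(\vec Z_j^t)\bigr)
\Bigr|\tolong0 .
\]
\end{proposition}

\begin{proof}
For $t=0$, the functions are constants and the sum is zero. Assume that the result
holds at time $t$ for every $B$. We have
\[
\vec y_i^{\,t+1}=\sum_jW_{ij}\,w_{j\to i},\qquad
w_{j\to i}=(m_{j\to i}^0,\dots,m_{j\to i}^t)^\T .
\]
Given $W^{-i}$, this is a sum of independent centered vectors with total
covariance $H_i=\sum_js_{ij}w_{j\to i}w_{j\to i}^\T$. By \eqref{mom} and
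\eqref{del-row}, replacing $m_{j\to i}^km_{j\to i}^l$ with $m_j^km_j^l$ in an
entry of $H_i$ costs at most $CK^{-1/2}$ in $L^1$. For $k,l\le t$, the product
$m_j^km_j^l$ is a function of $\vec y_j^{\,t}$ in $\PL_C(\RR^t)$. The induction
hypothesis with $a_j=s_{ij}$, together with \eqref{se}, thus gives
$\EE\|H_i-R_i^{t+1}\|=o(1)$.

Fix $\eps>0$. Multiply $\varphi_j\in\PL_B(\RR^{t+1})$ by a smooth cutoff equal to
one on a large ball, and convolve with a narrow smooth kernel. This yields a
function $\psi_j$ whose derivatives of orders $0$ to $3$ are bounded by $C_\eps$,
and such that $|\varphi_j(u)-\psi_j(u)|\le\eps(1+\|u\|^4)$. By \eqref{mom},
replacing each $\varphi_j$ with $\psi_j$ changes the expectation to be bounded by
at most $C\eps$. It is therefore enough to show that
$\EE(\sum_ja_j\Psi_j)^2\to0$, where
$\Psi_j=\psi_j(\vec y_j^{\,t+1})-\EE\psi_j(\vec Z_j^{t+1})$.

Applying \eqref{lind} conditionally on $W^{-i}$, we get
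\[
\EE\bigl|\EE[\Psi_i\,|\,W^{-i}]\bigr|\le
C_\eps\Bigl(\sum_js_{ij}^{3/2}\,\EE\|w_{j\to i}\|^3
+\EE\|H_i-R_i^{t+1}\|\Bigr)=o(1).
\]
Let $j\ne i$. By \eqref{del-row}, $\Psi_j$ is within $C_\eps K^{-1/2}$ in $L^1$ of
a function of $W^{-i}$ bounded by $C_\eps$. Since $|\Psi_i|\le C_\eps$ too, it
follows that $\EE\Psi_i\Psi_j=o(1)$. Hence
$\EE(\sum_ja_j\Psi_j)^2\le C_\eps\sum_ja_j^2+o(1)\to0$.
\end{proof}

\subsection{The Onsager term}

The variable $y_j^t$ depends on row $i$ through the entry $W_{ij}$ and through the
other entries $W_{ik}$. The first dependence produces the Onsager term. The next
lemma will show that the second one is negligible. It is a finite difference form
of the classical $L^2$ bound for the Gaussian divergence operator
\cite[\S1.3]{Nua06}. The Gaussian version was used by Chatterjee \cite{Cha10} in
his proof of the Thouless-Anderson-Palmer equations.

\begin{lemma}\label{lm-div}
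Fix $i$. For each $j\ne i$, let $F_j=F_j(W)$ be a function that does not depend on
$W_{ij}$, and put $D_kF_j=F_j(W)-F_j(W^{-ik})$. If all these variables are square
integrable, then
\[
\EE\Bigl(\sum_jW_{ij}F_j\Bigr)^2\le
\sum_js_{ij}\Bigl(\EE F_j^2+\sum_k\EE(D_kF_j)^2\Bigr).
\]
\end{lemma}

\begin{proof}
The diagonal terms of the square contribute $\sum_js_{ij}\EE F_j^2$. Let $j\ne k$.
Neither $F_j-D_kF_j$ nor $F_k$ depends on the centered variable $W_{ik}$. Neither
$D_kF_j$ nor $F_k-D_jF_k$ depends on $W_{ij}$. Using these two facts in turn,
\[
\EE\,W_{ij}W_{ik}F_jF_k=\EE\,W_{ij}W_{ik}(D_kF_j)F_k
=\EE\,(W_{ij}D_kF_j)(W_{ik}D_jF_k).
\]
The last expression is at most
$\frac12s_{ij}\EE(D_kF_j)^2+\frac12s_{ik}\EE(D_jF_k)^2$. Sum over $j\ne k$.
\end{proof}

\begin{proposition}\label{ons}
For $t\ge1$, the vector $e^t=Wm^t-b^tm^{t-1}-y^{t+1}$ satisfies
$\EE[\1_\cE\|e^t\|_n^2]\to0$.
\end{proposition}

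\begin{proof}
For a family $g=(g_j)_{j\in[n]}$ of Lipschitz functions, define the vector $e(g)$
by
\[
e_i(g)=\sum_jW_{ij}\bigl(g_j(y_j^t)-g_j(y_{j\to i}^t)\bigr)
-m_i^{t-1}\sum_js_{ij}\,\EE\,\partial g_j(Z_j^t).
\]
It is linear in $g$, and $e^t=e(h^t)$. Fix $\eps>0$, and write $h^t_j=g_j+f_j$
with
\[
g_j(x)=\frac1{2\eps}\int_{x-\eps}^{x+\eps}h_j^t(z)\,dz .
\]
Then $|g_j'|\le L$, the function $g_j'$ is $(L/\eps)$-Lipschitz, and
$|f_j|\le L\eps$. We take $\partial g_j=g_j'$ and
$\partial f_j=\partial h_j^t-g_j'$. It suffices to prove that
\begin{equation}\label{two}
\max_i\EE\,e_i(g)^2\to0\qquad\text{and}\qquad
\limsup_n\EE\bigl[\1_\cE\|e(f)\|_n^2\bigr]\le C\eps^2 .
\end{equation}

\emph{The smooth part.} Fix $i$. We delete the edge $\{i,j\}$ first and the rest
of row $i$ afterwards. Since $(W^{-ij})^{-j}=W^{-j}$, the definition
\eqref{cavity} gives the exact identity
\[
y_j^t-y_j^t(W^{-ij})=W_{ij}\,m_{i\to j}^{t-1}.
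\]
Let $\gamma_j$ be the mean value of $g_j'$ on the segment joining $y_j^t(W^{-ij})$
to $y_j^t$. Then $e_i(g)=\sum_jW_{ij}F_j+Q_i$, where
\[
F_j=g_j\bigl(y_j^t(W^{-ij})\bigr)-g_j(y_{j\to i}^t),\qquad
Q_i=\sum_jW_{ij}^2\,m_{i\to j}^{t-1}\,\gamma_j
-m_i^{t-1}\sum_js_{ij}\,\EE g_j'(Z_j^t).
\]
The variable $F_j$ does not depend on $W_{ij}$, and its second term does not
depend on row $i$ at all. Lemma~\ref{lm-del} with $M=W^{-ij}$ therefore gives
$\EE F_j^2+\sum_k\EE(D_kF_j)^2\le C/K$. By Lemma~\ref{lm-div},
\[
\EE\Bigl(\sum_jW_{ij}F_j\Bigr)^2\le C/K .
\]

To bound $Q_i$, put $\bar\gamma_j=g_j'(y_{j\to i}^t)$. By \eqref{del-row}, both
ends of the segment above are within $CK^{-1/2}$ of $y_{j\to i}^t$ in $L^2$, so
$\|\gamma_j-\bar\gamma_j\|_{L^2}\le C_\eps K^{-1/2}$. Write
\begin{align*}
Q_i={}&\sum_jW_{ij}^2\,m_{i\to j}^{t-1}(\gamma_j-\bar\gamma_j)
+\sum_jW_{ij}^2\,\bar\gamma_j\,(m_{i\to j}^{t-1}-m_i^{t-1})\\
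&+m_i^{t-1}\sum_j(W_{ij}^2-s_{ij})\bar\gamma_j
+m_i^{t-1}\sum_js_{ij}\bigl(\bar\gamma_j-\EE g_j'(Z_j^t)\bigr).
\end{align*}
We bound the four terms in $L^1$ by the Cauchy-Schwarz inequality.
\begin{itemize}
\item The first is at most $C_\eps K^{-1/2}$, because $W_{ij}$ and
$m_{i\to j}^{t-1}$ are independent and thus
$\|W_{ij}^2m_{i\to j}^{t-1}\|_{L^2}\le Cs_{ij}$.
\item The second is at most $CK^{-1/2}$, by \eqref{del-row} with $i$ and $j$
exchanged.
\item In the third, the $\bar\gamma_j$ are bounded and independent of row $i$, so
the sum has second moment at most $C\sum_js_{ij}^2\le C/K$.
\item In the fourth, the sum is bounded by $2LC_0$. It is $o(1)$ in $L^1$ by
\eqref{del-row} and Proposition~\ref{lln}, hence also in $L^2$.
\end{itemize}
Thus $\EE|Q_i|=o(1)$. Moreover, the definition of $Q_i$ and the same independence
give
\[
\|Q_i\|_{L^3}\le L\sum_j\|W_{ij}^2\|_{L^3}\|m_{i\to j}^{t-1}\|_{L^3}
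+LC_0\|m_i^{t-1}\|_{L^3}\le C .
\]
Hence $\EE Q_i^2\le(\EE|Q_i|\;\EE|Q_i|^3)^{1/2}=o(1)$, which proves the first
claim in \eqref{two}.

\emph{The small part.} With $d_j=\EE\,\partial f_j(Z_j^t)$, we have
\[
e_i(f)=[Wf(y^t)]_i-\sum_jW_{ij}f_j(y_{j\to i}^t)-m_i^{t-1}[Sd]_i .
\]
On $\cE$, we have $\|Wf(y^t)\|_n\le C_WL\eps$. The middle term has second moment
at most $C_0L^2\eps^2$ by \eqref{ortho}. For the last term, let
$\sigma_j^2=\EE(Z_j^t)^2$. Gaussian integration by parts gives
$\sigma_j^2d_j=\EE Z_j^tf_j(Z_j^t)$, so $\sigma_j^2d_j^2\le L^2\eps^2$; this is
also true when $\sigma_j=0$. In addition, $|d_j|\le2L$. Using the Cauchy-Schwarz
inequality, and then the symmetry of $S$, Proposition~\ref{lln} and \eqref{se},
\[
\EE\|m^{t-1}(Sd)\|_n^2\le\frac{C_0}n\sum_jd_j^2\sum_is_{ij}\,\EE(m_i^{t-1})^2
=\frac{C_0}n\sum_jd_j^2\bigl(\sigma_j^2+o(1)\bigr)\le C\eps^2+o(1).
\]
This proves the second claim in \eqref{two}.
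\end{proof}

\subsection{End of the proof}

We have $x^0=y^0$ and $x^1=y^1$. For $t\ge1$, Equation~\eqref{amp} and the
definition of $e^t$ give
\[
x^{t+1}-y^{t+1}=W\bigl(h^t(x^t)-h^t(y^t)\bigr)
-b^t\bigl(h^{t-1}(x^{t-1})-h^{t-1}(y^{t-1})\bigr)+e^t .
\]
Since $\|b^t\|_\infty\le C_0L$, we have on $\cE$
\[
\|x^{t+1}-y^{t+1}\|_n\le C_WL\,\|x^t-y^t\|_n+C_0L^2\,\|x^{t-1}-y^{t-1}\|_n
+\|e^t\|_n .
\]
By Proposition~\ref{ons} and induction, $\delta=\sum_{t=1}^T\|x^t-y^t\|_n$
satisfies $\EE[\1_\cE\delta^2]\to0$. The Cauchy-Schwarz inequality gives
\[
\frac1n\sum_i\bigl|\varphi_i(\vec x_i^{\,T})-\varphi_i(\vec y_i^{\,T})\bigr|
\le C\delta\Bigl(1+\delta+\sum_{t=1}^T\|y^t\|_n\Bigr).
\]
By \eqref{mom}, the right-hand side multiplied by $\1_\cE$ tends to zero in $L^1$.
Theorem~\ref{th-amp} now follows from Proposition~\ref{lln} with
$a_j=1/n\le1/K$. \qed

\section{Proof of Theorem~\ref{th-lv}}
\label{prf-lv}

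As in \cite{AHMN23,Hac24}, we construct an AMP sequence that nearly solves
\eqref{fixed}. Fix $\rho\in(0,1)$ such that $4\rownorm V\rownorm\le\rho$ for all
large $n$, and consider only such $n$.

\subsection{The system \eqref{sys} has a unique solution}

In \cite{Hac24}, uniqueness is obtained from a second AMP analysis on an enlarged
random matrix. We deduce it from convexity.

For $z\ge0$, let $\phi_i(z)=\EE(\sqrt z\,\xi+r_i)_+^2$. Gaussian integration by
parts gives $\phi_i'(z)=\PP[\sqrt z\,\xi+r_i\ge0]$. Since $r_i>0$, this derivative
is continuous and non-increasing on $\RR_+$. Thus $\phi_i$ is concave and
$1$-Lipschitz, and $0<\phi_i(z)\le z+r_{\max}^2$.

Put $p_{\max}=r_{\max}^2/(1-\rho)$. The right-hand sides of \eqref{sys} define a
continuous map of $[0,p_{\max}]^n\times[0,1]^n$ into itself. By Brouwer's theorem,
there is a solution with $\|p\|_\infty\le p_{\max}$.

For any solution in $\RR_+^n\times[0,1]^n$, put $b=\zeta/(1+\zeta)\in[0,1/2]^n$.
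Define $G_i(z,\beta)=\phi_i(z)/(1-\beta)$. The system becomes
\begin{equation}\label{saddle}
p=Vq,\qquad b=V\chi,\qquad\text{where}\quad
q_i=\partial_\beta G_i(p_i,b_i),\quad\chi_i=\partial_zG_i(p_i,b_i).
\end{equation}
Mark a second solution with tildes. Since $G_i$ is concave in $z$ and strictly
convex in $\beta$,
\[
G_i(p_i,\tilde b_i)-G_i(\tilde p_i,b_i)\ge
q_i(\tilde b_i-b_i)-\chi_i(\tilde p_i-p_i),
\]
with strict inequality if $\tilde b_i\ne b_i$. Adding the same inequality with the
two solutions exchanged,
\[
(\tilde q_i-q_i)(\tilde b_i-b_i)\ge(\tilde\chi_i-\chi_i)(\tilde p_i-p_i),
\]
again strictly if $\tilde b_i\ne b_i$. By \eqref{saddle} and the symmetry of $V$,
both sides sum over $i$ to $(\tilde q-q)^\T V(\tilde\chi-\chi)$. Hence
$\tilde b=b$, that is, $\tilde\zeta=\zeta$. The first line of \eqref{sys} then
gives $\|\tilde p-p\|_\infty\le\rho\|\tilde p-p\|_\infty$, so $\tilde p=p$.

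\subsection{Approximating $u_\star$ by AMP}

Let $c=1+\zeta\in[1,2]^n$, so that $b=1-1/c$. We start the algorithm at the fixed
point of the variance recursion, a device used in \cite{Bol14,DM16}. Apply
Theorem~\ref{th-amp} with $W=\Sigma$, $C_W=1$, $x^0=0$ and
\[
h_i^0\equiv c_i\sqrt{\phi_i(p_i)},\qquad
h_i^t(x)=c_i(x+r_i)_+,\quad\partial h_i^t(x)=c_i\1_{x+r_i\ge0}\quad(t\ge1).
\]
By \eqref{se} and \eqref{sys}, we have $Z_i^t\sim\cN(0,p_i)$ and $b^t=V\chi=b$ for
all $t\ge1$. For $t\ge2$, Equation~\eqref{se} also gives
\[
\EE(Z_i^{t+1}-Z_i^t)^2=\sum_jv_{ij}\,
\EE\bigl(h_j^t(Z_j^t)-h_j^{t}(Z_j^{t-1})\bigr)^2
\le\rho\max_j\EE(Z_j^t-Z_j^{t-1})^2 .
\]
Therefore $\EE(Z_i^{t+1}-Z_i^t)^2\le4p_{\max}\rho^{t-1}$ for all $t\ge1$, and
Theorem~\ref{th-amp} yields
\begin{equation}\label{incr}
\limsup_n\EE\bigl[\1_{\|\Sigma\|\le1}\|x^{t+1}-x^t\|_n^2\bigr]
\le4p_{\max}\rho^{t-1}.
\end{equation}

Put $u^t=c\,(x^t+r)_+$, and let $t\ge2$. We have
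\[
u^t=(x^t+r+b\,u^t)_+\qquad\text{and}\qquad
\Sigma u^t+r=x^{t+1}+r+b\,u^{t-1}.
\]
The first identity is checked on each coordinate according to the sign of
$x_i^t+r_i$, and the second is \eqref{amp}. Since $b_ic_i=\zeta_i\le1$, the vector
$u^t$ is within $\|x^{t+1}-x^t\|_n+\|x^t-x^{t-1}\|_n$ of $(\Sigma u^t+r)_+$ in the
norm $\|\cdot\|_n$. Comparing with \eqref{fixed}, we get on $[\|\Sigma\|<1]$
\[
(1-\|\Sigma\|)\,\|u^t-u_\star\|_n\le\|x^{t+1}-x^t\|_n+\|x^t-x^{t-1}\|_n .
\]
Now $d_2(\mu^{u^t},\mu^{u_\star})\le\|u^t-u_\star\|_n$. By \eqref{incr} and
Markov's inequality, for all $\eps>0$ and $\kappa\in(0,1)$,
\begin{equation}\label{close}
\limsup_n\PP\bigl[d_2(\mu^{u^t},\mu^{u_\star})>\eps\bigr]
\le\frac{C\rho^t}{\kappa^2\eps^2}
+\PP\bigl[\limsup_n\|\Sigma\|\ge1-\kappa\bigr],
\end{equation}
where $C$ depends only on $\rho$ and $r_{\max}$.

Finally, $d_2(\mu^{u^t},\bmu^{(n)})\to0$ in probability for each fixed $t$, by the
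following standard argument. Since $\PP[\|\Sigma\|\le1]\to1$,
Theorem~\ref{th-amp} shows that
$\int\varphi\,d\mu^{u^t}-\int\varphi\,d\bmu^{(n)}\to0$ in probability when
$\varphi$ is Lipschitz or $\varphi(x)=x^2$. The measures $\bmu^{(n)}$ have bounded
fourth moments, so any subsequence has a further subsequence along which they
converge in $\cP_2(\RR)$ to some $\nu$. Extracting again, the convergence of the
integrals holds almost surely for $x^2$ and for a countable family of bounded
Lipschitz functions that determines weak convergence. Weak convergence together
with convergence of the second moments is convergence for $d_2$
\cite[Th.~6.9]{Vil09}. Hence $\mu^{u^t}\to\nu$ in $\cP_2(\RR)$ almost surely along
this subsequence, which proves the claim.

The right-hand side of \eqref{close} thus also bounds
$\limsup_n\PP[d_2(\mu^{u_\star},\bmu^{(n)})>2\eps]$. Let $t\to\infty$ and then
$\kappa\to0$. By Hypothesis~\ref{hyp-norm}, this bound tends to zero. \qed

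\begin{thebibliography}{AHMN23}

\bibitem[AHMN23]{AHMN23}
I.~Akjouj, W.~Hachem, M.~Ma\"ida, and J.~Najim.
Equilibria of large random Lotka-Volterra systems with vanishing species: a
mathematical approach. arXiv:2302.07820, 2023.

\bibitem[BHX23]{BHX23}
Z.~Bao, Q.~Han, and X.~Xu.
A leave-one-out approach to approximate message passing. arXiv:2312.05911, 2023.

\bibitem[BLM15]{BLM15}
M.~Bayati, M.~Lelarge, and A.~Montanari.
Universality in polytope phase transitions and message passing algorithms.
\emph{Ann. Appl. Probab.}, 25(2):753--822, 2015.

\bibitem[BM11]{BM11}
M.~Bayati and A.~Montanari.
The dynamics of message passing on dense graphs, with applications to compressed
sensing. \emph{IEEE Trans. Inform. Theory}, 57(2):764--785, 2011.

\bibitem[Bol14]{Bol14}
E.~Bolthausen.
An iterative construction of solutions of the TAP equations for the
Sherrington--Kirkpatrick model. \emph{Comm. Math. Phys.}, 325(1):333--366, 2014.

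\bibitem[Bun17]{Bun17}
G.~Bunin. Ecological communities with Lotka-Volterra dynamics.
\emph{Phys. Rev. E}, 95:042414, 2017.

\bibitem[Cha10]{Cha10}
S.~Chatterjee. Spin glasses and Stein's method.
\emph{Probab. Theory Related Fields}, 148:567--600, 2010.

\bibitem[CL21]{CL21}
W.-K. Chen and W.-K. Lam.
Universality of approximate message passing algorithms.
\emph{Electron. J. Probab.}, 26:1--44, 2021.

\bibitem[CT21]{CT21}
W.-K. Chen and S.~Tang.
On convergence of the cavity and Bolthausen's TAP iterations to the local
magnetization. \emph{Comm. Math. Phys.}, 386, 2021. arXiv:2011.00495.

\bibitem[DK26]{DK26}
R.~Dwivedi and T.~Kim.
Universality of approximate message passing under a fourth-moment tail condition.
arXiv:2610.28971, 2026.

\bibitem[DM16]{DM16}
D.~Donoho and A.~Montanari.
High dimensional robust M-estimation: asymptotic variance via approximate message
passing. \emph{Probab. Theory Related Fields}, 166:935--969, 2016.

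\bibitem[Gal18]{Gal18}
T.~Galla.
Dynamically evolved community size and stability of random Lotka-Volterra
ecosystems. \emph{Europhys. Lett.}, 123(4):48004, 2018.

\bibitem[GHN25]{GHN25}
M.-Y. Gueddari, W.~Hachem, and J.~Najim.
Approximate Message Passing for general non-symmetric random matrices.
arXiv:2503.20409, 2025.

\bibitem[Hac24]{Hac24}
W.~Hachem.
Approximate Message Passing for sparse matrices with application to the
equilibria of large ecological Lotka-Volterra systems.
arXiv:2302.09847, revised version of June 11, 2024.

\bibitem[Hac26]{Hac26}
W.~Hachem.
The SK model with a sparse variance profile: free energy and AMP-based
magnetization estimation at high temperature. arXiv:2604.25535, 2026.

\bibitem[Han24]{Han24}
Q.~Han. Entrywise dynamics and universality of general first order methods.
arXiv:2406.19061, 2024.

\bibitem[JM13]{JM13}
A.~Javanmard and A.~Montanari.
State evolution for general approximate message passing algorithms, with
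applications to spatial coupling. \emph{Inf. Inference}, 2(2):115--144, 2013.

\bibitem[JP24]{JP24}
C.~Jones and L.~Pesenti. Fourier analysis of iterative algorithms.
arXiv:2404.07881, 2024.

\bibitem[LJM09]{LJM09}
X.~Li, D.~Jiang, and X.~Mao.
Population dynamical behavior of Lotka-Volterra system under regime switching.
\emph{J. Comput. Appl. Math.}, 232(2):427--448, 2009.

\bibitem[Nua06]{Nua06}
D.~Nualart. \emph{The Malliavin calculus and related topics}.
Springer, second edition, 2006.

\bibitem[Tak96]{Tak96}
Y.~Takeuchi. \emph{Global dynamical properties of Lotka-Volterra systems}.
World Scientific, 1996.

\bibitem[Vil09]{Vil09}
C.~Villani. \emph{Optimal transport: old and new}. Springer, 2009.

\bibitem[WZF22]{WZF22}
T.~Wang, X.~Zhong, and Z.~Fan.
Universality of approximate message passing algorithms and tensor networks.
arXiv:2206.13037, 2022.

\end{thebibliography}

\end{document}
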